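\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainresult}{Theorem (Main Result)}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pe}{\mathbb{P}^\epsilon}
\newcommand{\Ee}{\mathbb{E}^\epsilon}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\Xe}{X^\epsilon}
\newcommand{\Ze}{Z^\epsilon}
\newcommand{\Ye}{Y^\epsilon}
\newcommand{\re}{\rho^\epsilon}
\newcommand{\ze}{\zeta^\epsilon}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\oB}{\overline{\mathcal{B}}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mP}{\mathcal{P}}
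\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\Cp}[1]{C^{#1}_{\mathrm{pol}}}

\title{A Contraction Proof of Filter Convergence for Multiple Timescale, Correlated, Nonlinear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Beeson, Namachchivaya and Perkowski on the filtering of a fully coupled diffusion with slow, intermediate and fast scales, observed in correlated noise. The theorem says that the slow marginal of the filter approaches an averaged filter in probability, uniformly on bounded time intervals. We estimate the difference of the two unnormalized filters directly. Its limiting mean square is at most a constant times a second moment of the averaged diffusion, and the It\^o isometry shows that this constant can always be reduced by a fixed factor. It is therefore zero. The proof uses one corrector, and needs neither tightness nor a uniqueness theorem for the Zakai equation. It works under a single set of hypotheses, weaker than both alternatives of the original theorem.
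\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simple proof that the nonlinear filter of a correlated multiple timescale system can be replaced, in the limit, by a filter of lower dimension. The signal solves the stochastic differential equations (SDEs)
\begin{equation}\label{eq:signal}
\begin{aligned}
d\Xe_t&=\Big[b(\Xe_t,\Ze_t)+\frac1\eps b_I(\Xe_t,\Ze_t)\Big]dt+\sigma(\Xe_t,\Ze_t)\,dW_t,\\
d\Ze_t&=\frac1{\eps^2}f(\Xe_t,\Ze_t)\,dt+\frac1\eps g(\Xe_t,\Ze_t)\,dV_t,
\end{aligned}
\end{equation}
and it is seen only through the observation
\begin{equation}\label{eq:obs}
d\Ye_t=h(\Xe_t,\Ze_t)\,dt+\alpha\,dW_t+\gamma\,dU_t,\qquad \Ye_0=0.
\end{equation}
For small $\eps$, the component $\Xe\in\R^m$ is slow, $\Ze\in\R^n$ is fast, and $b_I$ acts on an intermediate scale. The Brownian motions $W,V,U$ are independent, but $W$ enters both the signal and the observation. The filter $\pi^\eps_t$ is the law of $(\Xe_t,\Ze_t)$ given the observations up to time $t$.

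When the fast dynamics are ergodic and $b_I$ is centered, $\Xe$ converges in law to a diffusion on $\R^m$ \cite{PSV77,PV03}. One then expects the $x$-marginal $\pi^{\eps,x}$ of the filter to be close to the solution $\pi^0$ of an averaged filtering equation on $\R^m$, driven by the actual observation $\Ye$. Such a result allows the slow variable to be estimated without resolving the fast one. It does not follow formally from convergence in law, because conditioning is not continuous for that convergence.

Results of this kind were obtained for periodic coefficients in \cite{BB86,Ich04}, for randomly perturbed ordinary differential equations in \cite{LH03}, and for correlated systems with L\'evy noise in \cite{Qia19}. For smooth coefficients and $b_I=0$, an expansion of the dual Zakai equation gives a rate of convergence. This was done in \cite{INPY13} without correlation and in \cite{BNP20b} with correlation. Kushner \cite[Chapter 6]{Kus90} treated uncorrelated two timescale problems by weak convergence methods.

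The closest work, and the source of the theorem proved here, is that of Beeson, Namachchivaya and Perkowski \cite{BNP20a}, who extended Kushner's method to Eqs.~\ref{eq:signal} and \ref{eq:obs}. They prove tightness of the difference of the unnormalized filters in a space of paths of signed measures. They identify its limit points using two correctors, increment estimates for $\Xe$, and a time discretization of mesh $\eps^2|\ln\eps|^p$. They then apply Rozovskii's uniqueness theorem \cite{Roz91}, which leads to two alternative sets of hypotheses.

We replace this scheme by one inequality. Let $\ze$ be the difference of the unnormalized filters, and let $\nu_t$ be the law at time $t$ of the averaged diffusion. After stopping the total masses at a fixed level, the Cauchy--Schwarz inequality gives
\[
\limsup_{\eps\to0}\mathbb{E}\,\ze_t(\varphi)^2\le Ke^{\lambda t}\nu_t(\varphi^2)\qquad\text{for all } t,\varphi,
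\]
with some finite $K$. The observation has noise of its own, so it carries only a fraction of the noise driving the signal. For a suitable $\lambda$, the It\^o isometry converts this fact into the same bound with $\theta K$ in place of $K$, where $\theta<1$. Hence the best constant is $K=0$.

\begin{mainresult}
Under the assumptions of Theorem~\ref{thm:main}, which follow from either set of assumptions in \cite{BNP20a}, the distance between $\pi^{\eps,x}_t$ and $\pi^0_t$ in a metric for the weak topology tends to zero in probability, uniformly in $t\in[0,T]$.
\end{mainresult}

Several ingredients are borrowed. The corrector is the classical one of \cite{PSV77,PV03}, applied to the Zakai equation as in \cite{BNP20a}. Freezing the slow variable over a short window goes back to Khasminskii, and is used for filters in \cite{Kus90,BNP20a}. Combining the It\^o isometry with the carr\'e du champ identity is the idea by which Le Jan and Raimond \cite[Proposition 3.1]{LR02} bound the Wiener chaos expansion of a flow of kernels. Our contribution is to apply that computation to the limiting error of the filter, where it becomes a strict contraction. Besides standard stochastic calculus, filtering and elliptic theory, we quote two results, Proposition~\ref{prop:kernel} and Theorem~\ref{thm:core}. Neither involves $\eps$ or the filter, and no lemma of \cite{BNP20a} is used.

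The paper is organized as follows. Section~\ref{sec:problem} sets up the problem and states the theorem in full. Section~\ref{sec:prelim} contains the preliminary estimates. Section~\ref{sec:main} shows that $\ze$ almost solves the averaged Zakai equation, and carries out the contraction. Section~\ref{sec:remarks} comments on the averaged filter and on the hypotheses. The appendix verifies the standard properties of the corrector under our regularity assumptions.

\section{Problem Statement}\label{sec:problem}

Fix $T>0$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\Q)$ satisfying the usual conditions and carrying the Brownian motion $(W,V,U)$. For each $\eps\in(0,1]$, let $(\Xe,\Ze,\Ye)$ solve Eqs.~\ref{eq:signal} and \ref{eq:obs}. The initial state is independent of $(W,V,U)$, and its law does not depend on $\eps$. We write $\nu_0$ for the law of $\Xe_0$.

As in \cite{BNP20a}, the constant matrices $\alpha,\gamma$ satisfy $\gamma\gamma^*\succ0$, and a linear change of the observation arranges that $\alpha\alpha^*+\gamma\gamma^*=I$. In the operator norm we therefore have
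\begin{equation}\label{eq:alpha}
|\alpha|<1 .
\end{equation}
Put $a=\sigma\sigma^*$ and
\begin{gather*}
\mG_S=\langle b,\nabla_x\rangle+\tfrac12\operatorname{Tr}(a\nabla_x^2),\qquad
\mG_I=\langle b_I,\nabla_x\rangle,\qquad
\mG_F=\langle f,\nabla_z\rangle+\tfrac12\operatorname{Tr}(gg^*\nabla_z^2),\\
\mG^\eps=\eps^{-2}\mG_F+\eps^{-1}\mG_I+\mG_S,\qquad
\mB\varphi=\varphi h+\alpha\sigma^*\nabla_x\varphi .
\end{gather*}
Let $(\mathcal Y^\eps_t)$ be the completed filtration of $\Ye$. We use the weakly continuous version of the filter $\pi^\eps_t(\varphi)=\EQ[\varphi(\Xe_t,\Ze_t)\mid\mathcal Y^\eps_t]$.

\subsection{Homogenization and the Averaged Filter}

For fixed $x$, let $Z^x$ be the diffusion on $\R^n$ generated by $\mG_F(x,\cdot)$, and let $\mu_\infty(dz;x)$ be its invariant law. We write
\[
T^F_t\psi(x,z)=\mathbb E_z\,\psi(x,Z^x_t),\qquad \ov\psi(x)=\int\psi(x,z)\,\mu_\infty(dz;x),
\]
and call $\psi$ centered if $\ov\psi=0$. For centered $b_I$, the corrector $\chi=\int_0^\infty T^F_tb_I\,dt$ solves the Poisson equation $\mG_F\chi=-b_I$. The averaged operators are
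\[
\mG^\dagger=\langle\ov b+\wt b,\nabla_x\rangle+\tfrac12\operatorname{Tr}\big((\ov a+\wt a)\nabla_x^2\big),\qquad
\oB\varphi=\varphi\ov h+\alpha\ov\sigma^*\nabla_x\varphi,
\]
where
\[
\wt b=\ov{(\nabla_x\chi)\,b_I},\qquad \wt a=\ov{b_I\otimes\chi+\chi\otimes b_I}.
\]
The averaged filter $\pi^0$ is an adapted, weakly continuous process with values in the space $\mP(\R^m)$ of probability measures, such that for all $\varphi\in C^2_b(\R^m)$,
\begin{equation}\label{eq:KS}
\pi^0_t(\varphi)=\nu_0(\varphi)+\int_0^t\pi^0_s(\mG^\dagger\varphi)\,ds
+\int_0^t\big\langle\pi^0_s(\oB\varphi)-\pi^0_s(\varphi)\pi^0_s(\ov h),\,d\Ye_s-\pi^0_s(\ov h)\,ds\big\rangle .
\end{equation}
Our proof applies to any such process. Section~\ref{sec:remarks} explains why there is exactly one.

\subsection{Notation and Main Theorem}

We write $\jz=(1+|z|^2)^{1/2}$, and $C_0$ for the continuous functions vanishing at infinity, with norm $|\cdot|_\infty$. Constants denoted by $C$ never depend on $\eps$. A function $\psi(x,z)$ has \emph{polynomial growth} if $|\psi(x,z)|\le C\jz^q$ for some $q$ and all $(x,z)$. The class $\Cp{k}$ consists of the Borel functions that are $C^k$ in $x$ for every $z$, and whose $x$-derivatives of orders $0,\dots,k$ have polynomial growth.

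The conditions on the fast coefficients are the following, for some $c,\kappa>0$ and $\eta\in(0,1)$.
\begin{itemize}
\item[] $(H_f)$\quad $\sup_x\langle f(x,z),z\rangle\le-c|z|^\kappa$ for all large $|z|$.
\item[] $(H_g)$\quad $cI\preceq gg^*\preceq c^{-1}I$.
\item[] $(H^{2,2+\eta})$\quad For $|i|,|j|\le2$, the derivatives $D_x^iD_z^j$ of $f$ and $gg^*$ are continuous, bounded, and $\eta$-H\"older in $z$ uniformly in $x$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume $(H_f)$, $(H_g)$ and $(H^{2,2+\eta})$, and let $\Ze_0$ have finite moments of all orders. Assume further that
\begin{enumerate}
\item[(i)] $b,\sigma,h$ are continuous and $h$ is bounded;
\item[(ii)] $b\in\Cp1$ and $a,b_I\in\Cp2$;
\item[(iii)] $b_I$ is centered, and on each compact set it is H\"older in $z$ uniformly in $x$.
\end{enumerate}
Then there is a metric $\mathsf d$ on $C([0,T];\mP(\R^m))$, generating the topology of weak convergence uniformly in time, such that
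\[
\lim_{\eps\to0}\EQ\,\mathsf d(\pi^{\eps,x},\pi^0)=0 .
\]
In particular, $\mathsf d(\pi^{\eps,x},\pi^0)\to0$ in $\Q$-probability.
\end{theorem}

\begin{proof}
Choose $\varphi_k\in C_c^\infty(\R^m)$, $k\geq1$, forming a dense subset of the unit ball of $C_0(\R^m)$, and set
\[
\mathsf d(\mu,\mu')=\sup_{t\le T}\sum_{k\ge1}2^{-k}|\mu_t(\varphi_k)-\mu'_t(\varphi_k)| .
\]
The sum metrizes vague convergence, which on $\mP(\R^m)$ is the same as weak convergence. Apply Lemma~\ref{lem:normalize} to each $\varphi_k$ and use dominated convergence in $k$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains the main theorem of \cite[Section 2.2]{BNP20a}. That theorem assumes $(H_f)$, $(H_g)$, the centering of $b_I$, finite initial moments, and one of two lists of conditions, a.\ and b. Each list implies $(H^{2,2+\eta})$. In each list, $b,b_I,a$ are bounded and $C^2$ in $x$, with first and second $x$-derivatives of polynomial growth. This gives (ii). In each list, $h$ is bounded, and $b,b_I,\sigma,h$ are continuous in $x$ and Lipschitz or H\"older in $z$. This gives (i) and (iii). We do not need the higher derivatives in a., the ellipticity of $\ov a+\wt a$ in b., or the decay of $b,b_I,a$ in $z$ required in both.
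\end{remark}

The assumptions of Theorem~\ref{thm:main} are in force from now on.

\subsection{Change of Measure and the Zakai Equations}

Define $\Pe$ on $\mathcal F_T$ by $d\Q=\wt D^\eps_T\,d\Pe$, where
\[
\wt D^\eps_t=\exp\Big(\int_0^t\langle h(\Xe_s,\Ze_s),d\Ye_s\rangle-\frac12\int_0^t|h(\Xe_s,\Ze_s)|^2ds\Big),
\]
and write $\Ee$ for its expectation. Under $\Pe$, the process $\Ye$ is a Brownian motion. We use two standard facts (see \cite[Chapter 3]{BC09}). The unnormalized filter $\re_t(\varphi)=\Ee[\varphi(\Xe_t,\Ze_t)\wt D^\eps_t\mid\mathcal Y^\eps_t]$ satisfies $\re_t=\re_t(1)\pi^\eps_t$, and it solves the Zakai equation
\begin{equation}\label{eq:zakai}
\re_t(\varphi)=\re_0(\varphi)+\int_0^t\re_s(\mG^\eps\varphi)\,ds+\int_0^t\langle\re_s(\mB\varphi),d\Ye_s\rangle .
\end{equation}
For fixed $\eps$, the variable $\sup_{t\le T}|\Ze_t|$ has all moments, because $f$ and $g$ are bounded. By a cutoff, Eq.~\ref{eq:zakai} therefore holds for every $\varphi\in C^2(\R^{m+n})$ such that $\varphi$, $\nabla\varphi$ and $\mG^\eps\varphi$ have polynomial growth.

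Next put
\[
\rho^0_t=\exp\Big(\int_0^t\langle\pi^0_s(\ov h),d\Ye_s\rangle-\frac12\int_0^t|\pi^0_s(\ov h)|^2ds\Big)\,\pi^0_t .
\]
It\^o's product rule turns Eq.~\ref{eq:KS} into the averaged Zakai equation
\begin{equation}\label{eq:avzakai}
\rho^0_t(\varphi)=\nu_0(\varphi)+\int_0^t\rho^0_s(\mG^\dagger\varphi)\,ds+\int_0^t\langle\rho^0_s(\oB\varphi),d\Ye_s\rangle .
\end{equation}
The masses $\re(1)$ and $\rho^0(1)$, as well as $\wt D^\eps$, are stochastic exponentials with integrands bounded by $|h|_\infty$. Each of these three processes $\Lambda$ is thus a $\Pe$-martingale with
\begin{equation}\label{eq:mass}
\Ee\Lambda_t=1,\qquad \Ee\sup_{t\le T}\Lambda_t^p\le C_p\quad\text{for every }p\in\R .
\end{equation}
We write $\rho^{\eps,x}$ for the $x$-marginal of $\re$, and
\[
\ze=\rho^{\eps,x}-\rho^0 .
\]

\section{Preliminary Estimates}\label{sec:prelim}

\subsection{The Fast Semigroup and the Poisson Equation}

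We quote the following bounds from \cite[Lemma 3.1]{RX21}. The large time bounds are due to Pardoux and Veretennikov \cite[Proposition 3]{PV03}.

\begin{proposition}\label{prop:kernel}
Let $p_t(z,z';x)$ be the transition density of $Z^x$ and $p_\infty(z';x)$ its invariant density. For every $j>0$ there are $C,c',q>0$ such that, for all $x,z,z'$,
\begin{align*}
p_t(z,z';x)&\le Ct^{-n/2}e^{-c'|z-z'|^2/t}&&(0<t\le1),\\
p_\infty(z';x)&\le C\langle z'\rangle^{-j},\\
|p_t(z,z';x)-p_\infty(z';x)|&\le Ct^{-2}\jz^q\langle z'\rangle^{-j}&&(t\ge1).
\end{align*}
\end{proposition}

The next lemma is the usual regularity statement for the Poisson equation; compare \cite[Theorem 3]{PV03} and \cite[Theorem 2.1, Lemma 3.2]{RX21}. Since we do not assume that the top $x$-derivatives of the data are H\"older in $z$, we prove it in Appendix~\ref{app}.

\begin{lemma}\label{lem:poisson}
If $\psi\in\Cp k$ with $k\in\{0,1,2\}$, then $\ov\psi\in C^k_b(\R^m)$. The corrector $\chi$ belongs to $\Cp2\cap C^2(\R^{m+n})$ and solves $\mG_F\chi=-b_I$, and $\nabla_z\chi$ has polynomial growth. Moreover $\wt a\succeq0$.
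\end{lemma}

It follows that $\ov a+\wt a\in C^2_b$, $\ov b+\wt b\in C^1_b$, and $\ov\sigma,\ov h\in C_b$.

\subsection{Approximate Solutions of Backward Equations}

The following is a special case of \cite[Chapter 8, Theorem 2.5]{EK86}.

\begin{theorem}\label{thm:core}
Let $A$ be a diffusion operator on $\R^k$ with drift in $C^1_b$ and positive semidefinite diffusion matrix in $C^2_b$. Then the closure of $A$, defined on $C_c^\infty(\R^k)$, generates a Feller semigroup $(e^{tA})$ on $C_0(\R^k)$.
\end{theorem}

We apply it to two operators. For $A=\mG_F$ on $\R^{m+n}$, the semigroup is $T^F$. For $A=\mG^\dagger$ on $\R^m$, it is the semigroup of the averaged diffusion, whose law at time $t$ we denote by $\nu_t=\nu_0e^{t\mG^\dagger}$.

By a \emph{test function} we mean a polynomial $u_s=\sum_js^j\varphi_j$ in the time variable with coefficients $\varphi_j\in C_c^\infty$. By the product rule, Eqs.~\ref{eq:zakai} and \ref{eq:avzakai} hold for test functions once $\partial_s$ is added to the generator.

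\begin{lemma}\label{lem:backward}
Let $A$ be as in Theorem~\ref{thm:core}. For $\varphi\in C_0(\R^k)$ and $t,\delta>0$, there is a test function $u$ with
\[
|u_s-e^{(t-s)A}\varphi|_\infty\le\delta,\qquad|(\partial_s+A)u_s|_\infty\le\delta,\qquad 0\le s\le t .
\]
\end{lemma}

\begin{proof}
Denote the closure by $A$ as well, and give its domain $D(A)$ the graph norm. By density and contractivity we may assume $\varphi\in D(A^2)$. Then $w_s=e^{(t-s)A}\varphi$ lies in $C^1([0,t];D(A))$ and solves $(\partial_s+A)w_s=0$. By the Weierstrass theorem, $w$ is a limit in this space of polynomials in $s$ with coefficients in $D(A)$. The coefficients can be taken in $C_c^\infty$, which is dense in $D(A)$.
\end{proof}

\subsection{Estimates of the Unnormalized Conditional Distribution}

For functions $\psi(x,z)$ we use the seminorms
\[
\|\psi\|_\eps=\Big(\Ee\int_0^T|\re_t(\psi)|^2\,dt\Big)^{1/2},\qquad \|\psi\|_0=\limsup_{\eps\to0}\|\psi\|_\eps .
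\]

\begin{lemma}\label{lem:moments}
If $|\psi|\le\jz^q$, then $\|\psi\|_\eps\le C_q$ and $\Ee\sup_{t\le T}|\re_t(\psi)|^4\le C_q\eps^{-2}$.
\end{lemma}

\begin{proof}
Let $k\ge0$ and $L=\jz^{k+2}$. By $(H_f)$ and $(H_g)$, we have $\mG_FL\le C-\jz^k$. Eq.~\ref{eq:zakai} then gives
\begin{equation}\label{eq:lyap}
\re_t(L)+\frac1{\eps^2}\int_0^t\re_s(\jz^k)\,ds\le\re_0(L)+\frac C{\eps^2}\int_0^t\re_s(1)\,ds+\int_0^t\langle\re_s(Lh),d\Ye_s\rangle .
\end{equation}
Localizing and taking expectations, we get $\Ee\int_0^T\re_s(\jz^k)\,ds\le C_k$ for every $k$. For any finite measure $\rho$ and $p\ge1$,
\begin{equation}\label{eq:holder}
|\rho(\psi)|^p\le\rho(1)^{p-1}\rho(|\psi|^p)\le\rho(1)^{2p-1}+\rho(|\psi|^{2p}).
\end{equation}
With $p=2$ and Eq.~\ref{eq:mass}, this proves the first bound. In particular $\|Lh\|_\eps\le C$, so Eq.~\ref{eq:lyap} and Doob's inequality give $\Ee\sup_t\re_t(L)\le C\eps^{-2}$. Now take $p=4$ in Eq.~\ref{eq:holder}.
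\end{proof}

The next lemma says that the fast variable is in equilibrium even after conditioning on the observation.

\begin{lemma}\label{lem:equilibrium}
Let $\psi$ be continuous, of polynomial growth, and zero for large $|x|$. Then $\|\psi-\ov\psi\|_0=0$.
\end{lemma}

\begin{proof}
First let $\phi\in C_0(\R^{m+n})$, $\ell\ge1$ and $\delta>0$. Take $u$ from Lemma~\ref{lem:backward} for $\mG_F$, with terminal function $\phi$ at time $\ell$. For $t\in[\eps^2\ell,T]$, put $t'=t-\eps^2\ell$ and $v_s=u_{(s-t')/\eps^2}$. On $[t',t]$ we have
\[
|(\partial_s+\mG^\eps)v_s|\le\delta\eps^{-2}+C_u\eps^{-1},\qquad|\mB v_s|\le C_u .
\]
Apply Eq.~\ref{eq:zakai} to $v$ on this interval, whose length is $\eps^2\ell$. Since $v_t$ and $v_{t'}$ are within $\delta$ of $\phi$ and $T^F_\ell\phi$, Eq.~\ref{eq:mass} gives
\[
\big(\Ee|\re_t(\phi)-\re_{t'}(T^F_\ell\phi)|^2\big)^{1/2}\le C(1+\ell)\delta+C_{u,\ell}\,\eps .
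\]
Take the $L^2$ norm in $t$; the omitted interval $[0,\eps^2\ell]$ contributes $O(\eps)$ to $\|\phi\|_\eps$. Letting $\eps\to0$ and then $\delta\to0$, we find $\|\phi\|_0\le\|T^F_\ell\phi\|_0$. By Proposition~\ref{prop:kernel}, $|T^F_\ell\phi|\le|\ov\phi|_\infty+C\ell^{-2}|\phi|_\infty\jz^q$. Lemma~\ref{lem:moments} and $\ell\to\infty$ therefore give
\begin{equation}\label{eq:equil}
\|\phi\|_0\le C|\ov\phi|_\infty .
\end{equation}

Now $\psi-\ov\psi$ satisfies the hypotheses on $\psi$, so we may assume $\ov\psi=0$. Cutting $\psi$ off in $z$, we obtain for each $\delta>0$ a function $\phi\in C_c(\R^{m+n})$ with $|\psi-\phi|\le\delta\jz^{q'}$, where $q'$ does not depend on $\delta$. Then $\|\psi-\phi\|_0\le C\delta$ and $|\ov\phi|=|\ov{\psi-\phi}|\le C\delta$. By Eq.~\ref{eq:equil}, $\|\psi\|_0\le C\delta$.
\end{proof}

\section{Consistency, Contraction and Convergence}\label{sec:main}

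We first show that $\ze$ solves the averaged Zakai equation up to a small error.

\begin{lemma}\label{lem:consistency}
For every test function $u$ on $\R^m$,
\begin{equation}\label{eq:zeta}
\ze_t(u_t)=\int_0^t\ze_s\big((\partial_s+\mG^\dagger)u_s\big)\,ds+\int_0^t\langle\ze_s(\oB u_s),d\Ye_s\rangle+r^\eps_t,
\qquad \lim_{\eps\to0}\Ee\sup_{t\le T}|r^\eps_t|^2=0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $u=\varphi\in C_c^\infty(\R^m)$, and let $\phi=\langle\chi,\nabla_x\varphi\rangle$. Then $\mG_F\phi=-\mG_I\varphi$, so
\[
\mG^\eps(\varphi+\eps\phi)=\Psi+\eps\,\mG_S\phi,\qquad\text{where}\quad
\Psi=\mG_S\varphi+\big\langle(\nabla_x\chi)b_I,\nabla_x\varphi\big\rangle+\big\langle(\nabla_x^2\varphi)\chi,b_I\big\rangle .
\]
By the definitions of the averaged operators, $\ov\Psi=\mG^\dagger\varphi$ and $\ov{\mB\varphi}=\oB\varphi$. Subtracting Eq.~\ref{eq:avzakai} for $\varphi$ from Eq.~\ref{eq:zakai} for $\varphi+\eps\phi$ gives Eq.~\ref{eq:zeta} with
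\begin{align*}
r^\eps_t={}&\int_0^t\re_s(\Psi-\ov\Psi)\,ds+\int_0^t\big\langle\re_s(\mB\varphi-\ov{\mB\varphi}),d\Ye_s\big\rangle\\
&+\eps\Big(\re_0(\phi)-\re_t(\phi)+\int_0^t\re_s(\mG_S\phi)\,ds+\int_0^t\langle\re_s(\mB\phi),d\Ye_s\rangle\Big).
\end{align*}
By Doob's inequality and Lemma~\ref{lem:moments},
\[
\Ee\sup_{t\le T}|r^\eps_t|^2\le C\big(\|\Psi-\ov\Psi\|_\eps^2+\|\mB\varphi-\ov{\mB\varphi}\|_\eps^2+\eps\big),
\]
which tends to zero by Lemma~\ref{lem:equilibrium}. For $u_s=s^j\varphi$, the product rule gives the remainder $\int_0^ts^j\,dr^\eps_s$. Integrating by parts bounds it by $2T^j\sup_s|r^\eps_s|$.
\end{proof}

Taking expectations identifies the means of the two filters.

\begin{lemma}\label{lem:means}
For $t\le T$ and $\varphi\in C_0(\R^m)$, we have $\Ee\rho^0_t(\varphi)=\nu_t(\varphi)$ and $\Ee\rho^{\eps,x}_t(\varphi)\to\nu_t(\varphi)$.
\end{lemma}

\begin{proof}
Take $u$ from Lemma~\ref{lem:backward} for $\mG^\dagger$. Both masses have mean one, so Eqs.~\ref{eq:avzakai} and \ref{eq:zeta} give
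\[
|\Ee\rho^0_t(u_t)-\nu_0(u_0)|\le T\delta,\qquad\limsup_{\eps\to0}|\Ee\ze_t(u_t)|\le2T\delta .
\]
Since $u_t$ and $u_0$ are within $\delta$ of $\varphi$ and $e^{t\mG^\dagger}\varphi$, it remains to let $\delta\to0$.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop:contraction}
For $t\le T$ and $\varphi\in C_0(\R^m)$, we have $\Ee\,\ze_t(\varphi)^2\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
The carr\'e du champ of $\mG^\dagger$ is
\[
\Gamma(u)=\mG^\dagger(u^2)-2u\,\mG^\dagger u=\big\langle(\ov a+\wt a)\nabla u,\nabla u\big\rangle .
\]
Jensen's inequality and $\wt a\succeq0$ give $|\ov\sigma^*\nabla u|^2\le\langle\ov a\nabla u,\nabla u\rangle\le\Gamma(u)$. By Eq.~\ref{eq:alpha} we can choose $\theta\in(0,1)$ with $|\alpha|\le\theta$. With $\lambda=|h|_\infty^2/(\theta(1-\theta))$, convexity of the square yields
\begin{equation}\label{eq:domination}
|\oB u|^2\le\frac{|\alpha\ov\sigma^*\nabla u|^2}{\theta}+\frac{|u\ov h|^2}{1-\theta}\le\theta\big(\Gamma(u)+\lambda u^2\big).
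\end{equation}

\emph{A finite constant.} Let $M_t=\re_t(1)+\rho^0_t(1)$. Fix $R>2$, let $\tau=\inf\{t\le T:M_t\ge R\}$ with $\inf\emptyset=\infty$, and set
\[
N_t(\varphi)=\limsup_{\eps\to0}\Ee\big[1_{\{t<\tau\}}\,\ze_t(\varphi)^2\big].
\]
The filters are positive measures, so $\ze_t(\varphi)^2\le M_t\,(\rho^{\eps,x}_t+\rho^0_t)(\varphi^2)$ by Cauchy--Schwarz. Lemma~\ref{lem:means} then gives $N_t(\varphi)\le2R\,\nu_t(\varphi^2)$. Hence there is a smallest $K\in[0,2R]$ such that
\begin{equation}\label{eq:K}
N_t(\varphi)\le Ke^{\lambda t}\nu_t(\varphi^2)\qquad\text{for all }t\in[0,T],\ \varphi\in C_0(\R^m).
\end{equation}

\emph{Improving the constant.} Fix $t$, $\varphi$ and $\delta\in(0,1)$, and take $u$ from Lemma~\ref{lem:backward} for $\mG^\dagger$. On the event $\{t<\tau\}$, Eq.~\ref{eq:zeta} gives
\[
|\ze_t(\varphi)|\le\Big|\int_0^t1_{\{s<\tau\}}\langle\ze_s(\oB u_s),d\Ye_s\rangle\Big|+|r^\eps_t|+(1+T)R\delta .
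\]
The integrand is bounded uniformly in $\eps$, and the components of $\oB u_s$ lie in $C_0(\R^m)$. We apply the It\^o isometry, the reverse Fatou lemma, Eq.~\ref{eq:K} and Eq.~\ref{eq:domination}, in this order:
\begin{align*}
\limsup_{\eps\to0}\Ee\Big|\int_0^t1_{\{s<\tau\}}\langle\ze_s(\oB u_s),d\Ye_s\rangle\Big|^2
&\le K\int_0^te^{\lambda s}\nu_s\big(|\oB u_s|^2\big)\,ds\\
&\le\theta K\int_0^te^{\lambda s}\nu_s\big(\Gamma(u_s)+\lambda u_s^2\big)\,ds .
\end{align*}
The last integrand is almost a derivative, because
\[
\frac d{ds}\Big[e^{\lambda s}\nu_s(u_s^2)\Big]=e^{\lambda s}\nu_s\Big(\Gamma(u_s)+\lambda u_s^2+2u_s(\partial_s+\mG^\dagger)u_s\Big).
\]
Here $|u_s|\le|\varphi|_\infty+1$, $|(\partial_s+\mG^\dagger)u_s|\le\delta$ and $|u_t-\varphi|\le\delta$. So the last integral is at most $e^{\lambda t}\nu_t(\varphi^2)+C\delta$, with $C$ independent of $\delta$. Letting $\delta\to0$, we obtain
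\[
N_t(\varphi)\le\theta Ke^{\lambda t}\nu_t(\varphi^2).
\]
By the minimality of $K$ we have $K\le\theta K$, and so $K=0$.

\emph{Removing the stopping time.} By Eq.~\ref{eq:mass},
\[
\Ee\big[1_{\{\tau\le t\}}\ze_t(\varphi)^2\big]\le R^{-1}|\varphi|_\infty^2\,\Ee\sup_{s\le T}M_s^3\le C/R .
\]
Thus $\limsup_{\eps\to0}\Ee\,\ze_t(\varphi)^2\le C/R$, and $R$ is arbitrary.
\end{proof}

Uniformity in time now follows from the equation itself.

\begin{theorem}\label{thm:unnormalized}
If $\varphi\in C_c^\infty(\R^m)$ or $\varphi=1$, then $\Ee\sup_{t\le T}\ze_t(\varphi)^2\to0$ as $\eps\to0$.
\end{theorem}

\begin{proof}
For $\varphi\in C_c^\infty$, Eq.~\ref{eq:zeta} and Doob's inequality give
\[
\Ee\sup_{t\le T}\ze_t(\varphi)^2\le C\int_0^T\Ee\big[\ze_s(\mG^\dagger\varphi)^2+|\ze_s(\oB\varphi)|^2\big]\,ds+o(1).
\]
The integral tends to zero by Proposition~\ref{prop:contraction}, Eq.~\ref{eq:mass} and bounded convergence.

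For the mass, take $\varphi\in C_c(\R^m)$ with $0\le\varphi\le1$. By Lemma~\ref{lem:means} and Proposition~\ref{prop:contraction},
\[
\Ee|\ze_T(1)|\le\Ee|\ze_T(\varphi)|+\Ee(\rho^{\eps,x}_T+\rho^0_T)(1-\varphi)\longrightarrow2\nu_T(1-\varphi),
\]
and the limit can be made arbitrarily small. Since $\ze_T(1)$ is bounded in $L^4(\Pe)$, also $\Ee\,\ze_T(1)^2\to0$. Apply Doob's inequality to the martingale $\ze(1)$.
\end{proof}

\begin{lemma}\label{lem:normalize}
For $\varphi\in C_c^\infty(\R^m)$, we have $\EQ\sup_{t\le T}|\pi^{\eps,x}_t(\varphi)-\pi^0_t(\varphi)|\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
We have
\[
\pi^{\eps,x}_t(\varphi)-\pi^0_t(\varphi)=\frac{\ze_t(\varphi)-\pi^0_t(\varphi)\,\ze_t(1)}{\re_t(1)} .
\]
By Eq.~\ref{eq:mass}, $\wt D^\eps_T\sup_{t\le T}\re_t(1)^{-1}$ is bounded in $L^2(\Pe)$ uniformly in $\eps$. As $d\Q=\wt D^\eps_T\,d\Pe$, the claim follows from Cauchy--Schwarz and Theorem~\ref{thm:unnormalized}.
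\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Remarks on the Averaged Filter and on the Conditions}\label{sec:remarks}

\subsection{Existence and Uniqueness of the Averaged Filter}

For existence we use an auxiliary system, as in \cite{BNP20a}. With a further independent Brownian motion $\widehat W$ and $X_0\sim\nu_0$, consider
\begin{align*}
dX_t&=(\ov b+\wt b)(X_t)\,dt+\ov\sigma(X_t)\,dW_t+(\ov a+\wt a-\ov\sigma\,\ov\sigma^*)^{1/2}(X_t)\,d\widehat W_t,\\
dY_t&=\ov h(X_t)\,dt+\alpha\,dW_t+\gamma\,dU_t .
\end{align*}
The coefficients are bounded and continuous, so there is a weak solution. Its filter is a nonanticipating functional of $Y$ that solves Eq.~\ref{eq:KS} with $Y$ in place of $\Ye$. The laws of $Y$ and $\Ye$ are both equivalent to Wiener measure. The same functional evaluated at $\Ye$ therefore solves Eq.~\ref{eq:KS}.

Uniqueness is a by-product of the contraction. Fix $\eps$ and take two solutions. Their unnormalized versions both have mean $\nu_t$, and their difference satisfies Eq.~\ref{eq:zeta} with no remainder. The proof of Proposition~\ref{prop:contraction}, with the upper limits omitted, shows that this difference vanishes.

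\subsection{Role of the Conditions}

The argument never differentiates $\ov\sigma$ or $\ov h$, and it never differentiates a solution of the backward equation of $\mG^\dagger$. This is why continuity of $\sigma$ and $h$ is enough, and why the degenerate and elliptic cases need no separate treatment. The standing assumption $\gamma\gamma^*\succ0$ supplies the factor $\theta<1$ in Eq.~\ref{eq:domination}. Like the proof in \cite{BNP20a}, ours gives no rate of convergence.

\appendix
\section{Appendix}\label{app}

The proof below differentiates a resolvent identity, in the spirit of the transfer formula of \cite[Lemma 3.2]{RX21}.

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
Fix $p>n$. For $q\geq0$, let $E_q$ and $F_q$ be the Banach spaces of functions on $\R^n$ with finite norms
\[
\sup_z\jz^{-q}\|\psi\|_{L^p(B(z,1))}\qquad\text{and}\qquad\sup_z\jz^{-q}\|\psi\|_{W^{2,p}(B(z,1))},
\]
respectively. Every element of $E_q$ is a limit of $C_c^\infty$ functions in $E_{q+1}$, and likewise for $F_q$. Write $G_x=\mG_F(x,\cdot)$, let $\mu_x$ denote integration against $\mu_\infty(\cdot\,;x)$, and put
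\[
\mR_x\psi=\int_0^\infty\big(T^F_t\psi(x,\cdot)-\mu_x\psi\big)\,dt .
\]

\emph{Fixed $x$.} By Proposition~\ref{prop:kernel} and H\"older's inequality, $|T^F_t\psi|\le Ct^{-n/(2p)}\jz^q\|\psi\|_{E_q}$ for $t\le1$. Together with the bounds for $p_\infty$ and for $t\ge1$, this gives
\[
|\mu_x\psi|\le C\|\psi\|_{E_q},\qquad|\mR_x\psi(z)|\le C\jz^{q'}\|\psi\|_{E_q},
\]
uniformly in $x$, for some $q'$ depending on $q$. For $\psi,w\in C_c^\infty(\R^n)$ we have the classical identities
\begin{equation}\label{eq:inverse}
G_x\mR_x\psi=\mu_x\psi-\psi,\qquad\mu_x\mR_x\psi=0,\qquad\mR_xG_xw=\mu_xw-w,\qquad\mu_xG_xw=0 .
\end{equation}
The first two say that $\mR_x\psi$ is the centered solution of the Poisson equation \cite[Theorem 1]{PV01}. The last two follow from Dynkin's formula and invariance. By the interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT01} and approximation, $\mR_x$ maps each $E_q$ into some $F_{q'}$, boundedly and uniformly in $x$. Also, Eq.~\ref{eq:inverse} extends to all $\psi\in E_q$ and $w\in F_q$.

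\emph{Dependence on $x$.} We have $(G_y-G_x)\mR_x\psi=G_y\mR_x\psi+\psi-\mu_x\psi$. Applying $\mu_y$ and $\mR_y$ to this, and using Eq.~\ref{eq:inverse}, gives
\begin{equation}\label{eq:resolvent}
\mu_y-\mu_x=\mu_y(G_y-G_x)\mR_x,\qquad\mR_y-\mR_x=\mR_y(G_y-G_x)\mR_x-(\mu_y-\mu_x)\mR_x .
\end{equation}
Say that a family of operators is $C^k_b$ \emph{with loss} if, for every index $q$ of the source space, there is an index $q'$ of the target space for which it is a $C^k_b$ function of $x$ in operator norm. This property is preserved by sums and compositions. By $(H^{2,2+\eta})$, the family $G_x:F_q\to E_{q+1}$ is $C^2_b$. Eq.~\ref{eq:resolvent} shows first that $\mu_x$ and $\mR_x$ are Lipschitz with loss, and then that they are differentiable, with
\[
\partial_{x_i}\mu=\mu\,(\partial_{x_i}G)\,\mR,\qquad\partial_{x_i}\mR=\mR\,(\partial_{x_i}G)\,\mR-(\partial_{x_i}\mu)\,\mR .
\]
These formulas show that $\mu$ and $\mR$ are $C^1_b$ with loss and, used once more, that they are $C^2_b$ with loss.

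If $\psi\in\Cp k$, then by dominated convergence $x\mapsto\psi(x,\cdot)$ is a $C^k_b$ map into $E_q$ for large $q$. Hence $\ov\psi\in C^k_b$, and $x\mapsto\chi(x,\cdot)=\mR_xb_I(x,\cdot)$ is a $C^2_b$ map into some $F_{q'}$. By Eq.~\ref{eq:inverse} and centering, $\mG_F\chi=-b_I$. Since $p>n$, Sobolev embedding shows that $D^j_x\chi$ and $\nabla_zD^j_x\chi$ are jointly continuous and of polynomial growth for $|j|\le2$. By assumption (iii) and Schauder theory \cite[Theorem 9.19, Corollary 6.3]{GT01}, $\nabla^2_z\chi(x,\cdot)$ has local H\"older bounds that are locally uniform in $x$. The Arzel\`a--Ascoli theorem then makes $\nabla_z^2\chi$ jointly continuous, so $\chi\in C^2(\R^{m+n})$.

\emph{Positivity.} For $\xi\in\R^m$, let $w=\langle\xi,\chi(x,\cdot)\rangle$. Then $w^2\in F_{2q'}$, and
\[
0=\mu_xG_x(w^2)=\mu_x\big(|g^*\nabla_zw|^2\big)-2\mu_x\big(w\langle\xi,b_I\rangle\big)=\mu_x\big(|g^*\nabla_zw|^2\big)-\langle\wt a(x)\xi,\xi\rangle .
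\]
Thus $\wt a\succeq0$.
\end{proof}

\end{document}
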